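\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{param}{Parameter Assumption}
\newtheorem*{curvecond}{Curve Condition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\se}{{\mathcal E}}

\begin{document}

\title[Optimal stretching for shifted lattices]{Optimal stretching for shifted lattices: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shifted lattice, optimal stretching, sawtooth sum, Hermite's identity.}
\subjclass[2020]{Primary 11P21. Secondary 35P15, 52C05}

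\begin{abstract}
Stretch a concave or convex decreasing curve, keeping the area beneath it fixed, until it captures as many points as possible from a shifted copy of the positive-integer lattice. Laugesen and Liu found the limit of the best stretch factor as the area grows, along with a rate of convergence and a two-term formula for the maximal count.

We give a short, self-contained proof of their theorem with the same error exponents. Concave and convex curves are treated together, and no exponential sums or Fourier analysis are used. The proof also shows that for convex curves, every pair of shifts greater than $-1/2$ is allowable.
\end{abstract}

\maketitle

\section{\bf Introduction}

How should one stretch a decreasing curve, without changing the area under it, in order to capture the most points of the lattice $(\N+\sigma)\times(\N+\tau)$? Laugesen and Liu \cite[Theorems~2 and~5]{LLshift} proved for a wide class of curves and shifts that the best stretch factor tends to $\sqrt{(\tau+1/2)/(\sigma+1/2)}$ as the area grows. Their theorem extends results for the unshifted lattice by Antunes and Freitas \cite{AF} on ellipses, Laugesen and Liu \cite{LL} on concave curves, and Ariturk and Laugesen \cite{AL} on convex curves.

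The original proof, which is the only one we know, runs through nine lemmas and propositions and handles the two kinds of curve separately. It translates and truncates the curve so as to apply explicit counting estimates from \cite{LL} and \cite{AL}. Those estimates rest in turn on van der Corput's theorem on sawtooth sums \cite{vdC}. The Fourier methods of Marshall \cite{Marshall}, Guo and Wang \cite{GW}, and Guo and Jiang \cite{GJ} reach higher dimensions, but concern the unshifted lattice and smoother curves or surfaces that bound convex bodies.

Our proof needs one lemma and three propositions, and these include the required case of van der Corput's theorem. Beyond calculus, we quote only Dirichlet's approximation theorem and Hermite's identity. Three observations shorten the work.
\begin{itemize}
\item Center a unit square at each lattice point. The count then equals an area plus a sum of errors from the squares that meet the curve. This sum is insensitive to the shift and to the direction in which the curve bends (Proposition~\ref{prop:count}).
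\item Where the slope is close to a fraction, Hermite's identity turns the sum of errors into an integral that is easily estimated (Lemma~\ref{le:run}).
\item Degenerate stretching is ruled out by the midpoint rule for convex curves and by the trapezoidal rule for concave ones (Proposition~\ref{prop:upper}). No preliminary bound on the maximizers is needed, nor a separate lower bound on the count.
\end{itemize}

The overall plan, which is to bound the maximizers and then apply two-term asymptotics, is that of \cite{AF,LL,LLshift}. Centered squares appear in \cite[Section~2]{LLshift} as a heuristic for the second term, and our trapezoids are a variant of the triangles in \cite[Proposition~10]{LLshift}. Larson \cite[Lemma~2.3]{Larson} summed over columns to rule out degeneration for the straight line, for all $\sigma,\tau>-1/2$. The midpoint inequality is used similarly for Riesz means on simplices; see \cite[Theorem~2]{LLTZ}.

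\begin{remark}
The exponent $2/3$ in Section~\ref{sec:sawtooth} is the classical one from the circle problem, and we claim no novelty for the estimate proved there. Cutting a sum into blocks by rational approximation of the slope is Vinogradov's method \cite[Chapter~8]{GL}, which in its usual form loses a logarithm. We avoid that loss by keeping each fraction for as long as it remains a good approximation, in the spirit of the Vorono\"{\i}--Sierpi\'nski polygon \cite{Huxley}. An elementary proof of van der Corput's theorem was also given by Chaix \cite{Chaix}; we have not compared its details with ours.
\end{remark}

\section{\bf Results}

Let $\Gamma$ be the graph of a continuous, strictly decreasing function $f$ on $[0,L]$ with $f(0)=L$ and $f(L)=0$. Assume $f$ is concave or convex, and write $g$ for its inverse. For $r,s>0$, the stretched curve $r\Gamma(s)$ is the graph of
\[
F(x)=rsf(sx/r), \qquad 0\le x\le rL/s .
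\]
The area under it is $r^2\area(\Gamma)$. We put $F(x)=0$ for $x>rL/s$. Fix shifts $\sigma,\tau>-1/2$, and let
\[
a=\sigma+\tfrac12>0, \qquad b=\tau+\tfrac12>0 .
\]
With $\N=\{1,2,\dots\}$, the counting function is
\[
N(r,s)=\#\{(j,k)\in\N\times\N : k+\tau\le F(j+\sigma)\},
\]
and $S(r)$ denotes the set of $s>0$ that maximize it. The maximum is attained, because $N(r,\cdot)$ vanishes unless $(1+\tau)/(rL)\le s\le rL/(1+\sigma)$ and hence takes only finitely many values. Note the symmetry of the problem: interchanging the axes replaces $(f,\sigma,\tau,s)$ by $(g,\tau,\sigma,1/s)$ and preserves the count.

The first hypothesis merges Weaker Concave Condition~2.5 and Weaker Convex Condition~2.6 of \cite{LLshift}.

\begin{curvecond}
There are a point $(\alpha,\beta)\in\Gamma$ with $\alpha,\beta>0$, a positive function $\delta(r)$, and numbers $a_1,a_2,a_3>0$ with the following properties. Put
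\begin{align*}
I&=(0,\alpha], & x_r&=\delta(r), &&\text{if $\Gamma$ is concave,}\\
I&=[\alpha,L), & x_r&=L-\delta(r), &&\text{if $\Gamma$ is convex.}
\end{align*}
\begin{enumerate}
\item[(i)] $f\in C^2(I)$ with $f'<0$ and $f''\ne0$, and $f''$ is monotonic on each subinterval of a finite partition of $I$.
\item[(ii)] $\delta(r)=O(r^{-2a_1})$ and $1/f''(x_r)=O(r^{1-4a_2})$ as $r\to\infty$.
\item[(iii)] $f(x)=L+O(x^{2a_3})$ as $x\to0$.
\end{enumerate}
The same holds for $g$, with $\beta,\epsilon(r),b_1,b_2,b_3$ in place of $\alpha,\delta(r),a_1,a_2,a_3$.
\end{curvecond}

For concave curves (iii) is automatic with $a_3=b_3=1/2$, since $L-x\le f(x)\le L$. The second hypothesis is imposed on concave curves only. Write $x^-=\max\{-x,0\}$.

\begin{param}
\[
f\Big(\frac{1-\sigma^-}{2-\sigma^-}L\Big)<(1-2\sigma^-)L,
\qquad
g\Big(\frac{1-\tau^-}{2-\tau^-}L\Big)<(1-2\tau^-)L .
\]
\end{param}

\begin{theorem}[Limit of the optimal stretch factors]\label{th:main}
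Let $\sigma,\tau>-1/2$ and suppose $\Gamma$ satisfies the Curve Condition. If $\Gamma$ is concave, suppose also that the Parameter Assumption holds. Put
\[
s^*=\sqrt{\frac{\tau+1/2}{\sigma+1/2}}, \qquad
\se=\min\{\tfrac16,a_1,a_2,a_3,b_1,b_2,b_3\}.
\]
Then as $r\to\infty$,
\[
S(r)\subset\big[s^*-O(r^{-\se}),\,s^*+O(r^{-\se})\big]
\]
and
\[
\max_{s>0}N(r,s)=r^2\area(\Gamma)-2rL\sqrt{(\sigma+1/2)(\tau+1/2)}+O(r^{1-2\se}).
\]
\end{theorem}

The proof is completed in Section~\ref{sec:proof}.

Theorem~\ref{th:main} contains \cite[Theorem~5]{LLshift}. For concave curves, that result assumes our Parameter Assumption with both right sides lowered to $(1-2\sigma^--2\tau^-)L$. For convex curves it places three curve-dependent conditions on the shifts, and we need none of them. Laugesen and Liu ask in \cite[Section~2]{LLshift} whether one region of shifts works for all convex curves. For the curves covered by their theorems the answer is yes, and the region is the whole quadrant $\sigma,\tau>-1/2$.

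\begin{example}[Curvature nonzero up to the intercepts]\label{ex:smooth}
Suppose (i) holds and $f$ is $C^2$ with $f''\neq0$ on the closure of $I$, and likewise for $g$. Then (ii) holds with $\delta(r)=\epsilon(r)=1/r$, $a_1=b_1=1/2$ and $a_2=b_2=1/4$. In the convex case, Taylor's formula gives $g(L-t)\ge ct^2$ for small $t>0$, with $c>0$. Taking $t=L-f(x)$ gives (iii) with $a_3=1/4$, and similarly $b_3=1/4$. Thus $\se=1/6$ in both cases, and we recover \cite[Theorem~2]{LLshift}, with rate $O(r^{-1/6})$ and remainder $O(r^{2/3})$.

For instance, the curve $x^{1/2}+y^{1/2}=1$ is of this type, with $\alpha=\beta=1/4$. All shifts above $-1/2$ are now allowed for it, whereas the region in \cite[Example~4]{LLshift} stops at about $-0.04$.
\end{example}

\section{\bf Sawtooth sums --- an elementary estimate}\label{sec:sawtooth}

Write $\psi(t)=t-\lfloor t\rfloor-1/2$. This function has period $1$, satisfies $|\psi|\le1/2$, and has integral at most $1/8$ in absolute value over any interval. We use two classical facts.

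\smallskip
\emph{Dirichlet's theorem.} For real $\theta$ and $Q\ge1$, there are coprime integers $p,q$ with $1\le q\le Q$ and $|q\theta-p|\le1/Q$.

\emph{Hermite's identity.} For real $x$ and $q\in\N$, one has $\sum_{i=0}^{q-1}\lfloor x+i/q\rfloor=\lfloor qx\rfloor$, or equivalently $\sum_{i=0}^{q-1}\psi(x+i/q)=\psi(qx)$.

\smallskip
If $p$ is coprime to $q$ and $n$ runs through $q$ consecutive integers, then $pn$ runs through all residues modulo $q$. Hence Hermite's identity gives
\begin{equation}\label{eq:hermite}
\sum_n\psi\Big(\frac{pn+t}{q}\Big)=\psi(t) \qquad\text{for all real $t$.}
\end{equation}

\begin{lemma}[Sawtooth sum near a rational slope]\label{le:run}
Let $p,q$ be coprime integers with $q\ge1$, and let $m<m'$ be integers with $m'-m$ divisible by $q$. If $\phi\in C^2[m,m']$ and $|\phi''|\ge\lambda>0$, then
\[
\Big|\sum_{m\le n<m'}\psi\big(\phi(n)\big)\Big|
\le 2+2\int_m^{m'}|q\phi'-p|\ud x+2q^{-3/2}\lambda^{-1/2}.
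\]
\end{lemma}

\begin{proof}
Put $h(x)=q\phi(x)-px$, so that $\phi(n)=(pn+h(n))/q$. Let $V=\int_m^{m'}|h'|\ud x$ be the total variation of $h$.

\smallskip
Step 1 --- Replacing the sum by an integral.
Cut $[m,m']$ into blocks $[k,k+q]$, and let $u$ and $v$ be the minimum and maximum of $h$ on one block. Since $\psi(t)-t$ is nonincreasing, each integer $n$ in the block satisfies
\[
\psi\Big(\frac{pn+v}{q}\Big)-\frac{v-u}{q}\le\psi\big(\phi(n)\big)\le\psi\Big(\frac{pn+u}{q}\Big)+\frac{v-u}{q}.
\]
Summing and using \eqref{eq:hermite}, we get
\[
\psi(v)-(v-u)\le\sum_{k\le n<k+q}\psi\big(\phi(n)\big)\le\psi(u)+(v-u).
\]
By the same monotonicity, $\psi(h(x))$ lies between these two bounds for each $x$ in the block, and hence so does its average over the block. The bounds differ by $(v-u)+(\lfloor v\rfloor-\lfloor u\rfloor)$. Added over all blocks, these differences come to at most $V$ plus the total variation of $\lfloor h\rfloor$. The latter is at most $V+2$, because $h$ is convex or concave and so has at most two intervals of monotonicity. Therefore
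\[
\Big|\sum_{m\le n<m'}\psi\big(\phi(n)\big)-\frac1q\int_m^{m'}\psi(h)\ud x\Big|\le 2V+2 .
\]

\smallskip
Step 2 --- Estimating the integral.
We follow the usual proof of the second derivative test. Let $\mu=\sqrt{q\lambda}$, so that $|h''|\ge\mu^2$. The set where $|h'|\le\mu$ is empty or an interval of length at most $2/\mu$, and so contributes at most $1/\mu$ to the integral. At most two intervals remain. On each of them write $\psi(h)=\psi(h)h'\cdot(1/h')$. By substitution, $\psi(h)h'$ has integral at most $1/8$ in absolute value over any subinterval. The factor $1/h'$ is monotonic and bounded by $1/\mu$. By the second mean value theorem, each of these intervals contributes at most $1/(4\mu)$. Hence $|\int_m^{m'}\psi(h)\ud x|\le2/\mu$, and the lemma follows.
\end{proof}

\begin{proposition}[Estimate of van der Corput type]\label{prop:sawtooth}
Let $r\ge64$ and $K\ge1$, and let $J$ be a compact interval of length at most $Kr$. If $\phi\in C^2(J)$ has $|\phi'|\le K$ and $|\phi''|\ge\lambda>0$, with $\phi''$ monotonic, then
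\[
\sum_{n\in J\cap\Z}\psi\big(\phi(n)\big)=O(r^{2/3}+\lambda^{-1/2}),
\]
where the implied constant depends only on $K$.
\end{proposition}

\begin{proof}
Replacing $x$ by $-x$ if necessary, we may suppose $|\phi''|$ is nondecreasing. Let $Q=r^{1/3}\ge4$.

\smallskip
Step 1 --- Dividing the interval into runs.
Start at the first integer $m\in J$ (if there is none, the sum is empty). If $m+Q\notin J$, stop. Otherwise, use Dirichlet's theorem to choose coprime $p,q$ with $1\le q\le Q$ such that
\begin{equation}\label{eq:dirichlet}
|q\phi'(x)-p|\le1/Q
\end{equation}
holds at $x=m$. Let $m'$ be the first of the points $x=m+q,m+2q,\dots$ at which either \eqref{eq:dirichlet} fails or $x+Q\notin J$. Then $m'\in J$, since $q\le Q$. Call $[m,m')$ a \emph{run}, and repeat the procedure starting from $m'$. When the procedure stops, at most $Q+1$ integers of $J$ are left over, and they contribute $O(Q)$ to the sum.

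Because $\phi'$ is monotonic, the points satisfying \eqref{eq:dirichlet} form an interval. Each run except perhaps the last ends beyond its interval, and so no pair $(p,q)$ is chosen twice. Since $|p|\le Kq+1$, there are $O(q)$ runs with a given denominator $q$, and $O(Q^2)$ runs altogether.

\smallskip
Step 2 --- Adding over the runs.
Apply Lemma~\ref{le:run} to each run, with $|\phi''(m)|$ as the lower bound on $|\phi''|$. We add up its three terms in turn. The constant terms total $O(Q^2)$.

For the second term, \eqref{eq:dirichlet} holds throughout $[m,m'-q]$. On $[m'-q,m']$ its left side is at most $1/Q+q|\phi'(m')-\phi'(m)|$. Thus
\[
\int_m^{m'}|q\phi'-p|\ud x\le\frac{m'-m}{Q}+Q^2|\phi'(m')-\phi'(m)| .
\]
These bounds telescope to $O(r/Q+Q^2)$.

For the third term, let $m_0<\dots<m_k$ be the starting points of the runs with denominator $q$, so that $k=O(q)$. The corresponding numerators are distinct, and each $\phi'(m_i)$ is within $1/(4q)$ of its fraction $p/q$. Hence for $i\ge1$,
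\[
\frac1{2q}\le|\phi'(m_i)-\phi'(m_{i-1})|\le(m_i-m_{i-1})\,|\phi''(m_i)| .
\]
It follows that $\sum_{i=1}^k|\phi''(m_i)|^{-1}\le2qKr$, and so by Cauchy--Schwarz,
\[
\sum_{i=0}^k|\phi''(m_i)|^{-1/2}\le\lambda^{-1/2}+\sqrt{2kqKr}=\lambda^{-1/2}+O(q\sqrt r).
\]
Multiplying by $q^{-3/2}$ and summing over $q\le Q$ gives $O(\lambda^{-1/2}+\sqrt{rQ})$.

Since $Q^2=r/Q=\sqrt{rQ}=r^{2/3}$, the proposition is proved.
\end{proof}

\section{\bf Concave and convex curves --- counting function estimates}

The first estimate applies when the stretch factor stays away from $0$ and $\infty$.

\begin{proposition}[Two-term asymptotics]\label{prop:count}
If the Curve Condition holds, then
\[
N(r,s)=r^2\area(\Gamma)-rL(as+b/s)+O(r^{1-2\se})
\]
as $r\to\infty$, uniformly for $s$ in compact subsets of $(0,\infty)$.
\end{proposition}

\begin{proof}
Step 1 --- Comparing the count with an area.
Let $\Omega$ be the closed region bounded by $r\Gamma(s)$ and the axes. A \emph{cell} is an open unit square, with sides parallel to the axes, centered at a point of $(\N+\sigma)\times(\N+\tau)$. The cells tile the quadrant $\{x>a,\,y>b\}$, up to a set of area zero. For a cell $C$ with center $z$, put
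\[
d(C)=\mathbf 1_\Omega(z)-\area(C\cap\Omega).
\]
Then $|d(C)|\le1$, and $d(C)=0$ unless $C$ meets the curve. Summing over all cells gives
\[
N(r,s)=\area\big(\Omega\cap\{x>a,\,y>b\}\big)+\sum_C d(C).
\]
By (iii), the part of $\Omega$ with $x\le a$ has area $\int_0^aF\ud x=arsL+O(r^{1-2a_3})$. Likewise the part with $y\le b$ has area $brL/s+O(r^{1-2b_3})$, and the two parts overlap in area at most $ab$. So it remains to prove $\sum_Cd(C)=O(r^{1-2\se})$.

The point $(r\alpha/s,rs\beta)$ divides the curve into two arcs. Since the curve is monotonic, a cell that meets both arcs must contain this point, and so there is at most one such cell. By symmetry, it suffices to estimate the sum of $d(C)$ over the cells that meet one arc, namely the graph $\gamma$ of $F$ over $(r/s)I$. On that interval
\[
|F'|\le s^2|f'(\alpha)|=O(1),
\]
whether $f$ is concave or convex. In particular, $\gamma$ meets only $O(1)$ cells in each column.

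\smallskip
Step 2 --- Discarding a few columns.
Take $r$ large, and let $I_r\subset I$ be the closed interval with endpoints $x_r$ and $\alpha$. By (i), the minimum of $|f''|$ on $I_r$ occurs at $x_r$, at $\alpha$, or at one of the fixed partition points. So (ii) gives $1/|f''|=O(1+r^{1-4a_2})=O(r^{1-4\se})$ on $I_r$. Since $F''(x)=s^3r^{-1}f''(sx/r)$, we obtain
\begin{equation}\label{eq:curvature}
|F''|^{-1/2}=O(r^{1-2\se})\qquad\text{on $(r/s)I_r$.}
\end{equation}

The rescaled partition points cut the interval $\{x\in(r/s)I_r:F(x)\ge b\}$ into a bounded number of compact intervals $J$, on each of which $F''$ is monotonic. Call the $j$-th column of cells \emph{regular} if its base $[j+\sigma-\frac12,j+\sigma+\frac12]$ lies in one of these intervals.

Suppose a column is not regular but has a cell meeting $\gamma$. Cells lie above height $b$, and so the base of this column either contains an endpoint of some $J$, or meets the interval $(r/s)(I\setminus I_r)$ of length $r\delta(r)/s$. There are $O(1+r\delta(r))=O(r^{1-2\se})$ such columns, and each contributes $O(1)$. We may therefore discard them.

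\smallskip
Step 3 --- Summing over the regular columns.
In a regular column, each cell that meets the curve meets $\gamma$, and so we may sum $d(C)$ over the whole column. Write $x=j+\sigma$ for the midpoint of the base. Since $F\ge b=\tau+1/2$ on the base, the column sum equals
\[
\lfloor F(x)-\tau\rfloor-\int_{x-1/2}^{x+1/2}(F-b)\ud t
=-\psi\big(F(x)-\tau\big)+\Big(F(x)-\int_{x-1/2}^{x+1/2}F\ud t\Big).
\]
Comparing $F$ with its tangent line at $x$ shows that the last bracket is at most $|F'(x+\frac12)-F'(x-\frac12)|$ in absolute value. These quantities total $O(1)$, because $F'$ is monotonic and bounded.

Finally, the regular columns over a given $J$ have consecutive indices $j$. Apply Proposition~\ref{prop:sawtooth} to $\phi(t)=F(t+\sigma)-\tau$ on the interval spanned by those indices. In view of \eqref{eq:curvature}, the sawtooth terms total $O(r^{2/3}+r^{1-2\se})$, which is $O(r^{1-2\se})$ since $\se\le1/6$.
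\end{proof}

The second estimate penalizes large stretch factors. It needs no smoothness.

\begin{proposition}[Upper bound on the count]\label{prop:upper}
Suppose $\Gamma$ is convex, or else is concave and satisfies the Parameter Assumption. Then there is a constant $c>0$, depending only on $f$ and $\sigma$, such that
\[
N(r,s)\le r^2\area(\Gamma)-crs+rL/s \qquad\text{whenever $N(r,s)>0$.}
\]
\end{proposition}

\begin{proof}
Let $n$ be the integer with $n+\sigma\le rL/s<n+1+\sigma$. Then $n\ge1$, since the count is positive. Only the columns $j=1,\dots,n$ contribute to the count, and the $j$-th contributes at most $F(j+\sigma)+1/2$ because $\tau>-1/2$. Also $n/2\le n+\sigma\le rL/s$. Hence it suffices to show that
\[
D:=\int_0^\infty F\ud x-\sum_{j=1}^nF(j+\sigma)\ge crs .
\]

Case I: $\Gamma$ is convex. Then $F$ is convex on all of $[0,\infty)$, and so $F(j+\sigma)$ is at most the integral of $F$ over $[j+\sigma-\frac12,j+\sigma+\frac12]$. The first of these intervals starts at $a$. Using $s/r\le L/(1+\sigma)$, we find
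\[
D\ge\int_0^aF\ud x\ge aF(a)\ge af\Big(\frac{aL}{1+\sigma}\Big)\,rs .
\]
The coefficient of $rs$ is positive because $0<a<1+\sigma$.

Case II: $\Gamma$ is concave. The trapezoidal rule with nodes $0,1+\sigma,\dots,n+\sigma$ underestimates the integral of $F$, and so
\[
2D\ge(1+\sigma)F(0)+\sigma F(1+\sigma)-F(n+\sigma)\ge(1-2\sigma^-)F(0)-F(n+\sigma).
\]
By the choice of $n$,
\[
\frac{s(n+\sigma)}{r}>\frac{n+\sigma}{n+1+\sigma}L\ge\frac{1-\sigma^-}{2-\sigma^-}L .
\]
Therefore
\[
2D\ge\Big[(1-2\sigma^-)L-f\Big(\frac{1-\sigma^-}{2-\sigma^-}L\Big)\Big]rs ,
\]
and the bracket is positive by the Parameter Assumption.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:main}}\label{sec:proof}

At the fixed stretch factor $s^*=\sqrt{b/a}$, Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:star}
N(r,s^*)=r^2\area(\Gamma)-2rL\sqrt{ab}+O(r^{1-2\se}).
\end{equation}
Let $r$ be large and $s\in S(r)$. Then $N(r,s)\ge N(r,s^*)\ge r^2\area(\Gamma)-Br>0$ for some constant $B$. Proposition~\ref{prop:upper} now implies $cs\le B+L/s$, which bounds $s$ independently of $r$. Interchanging the axes bounds $1/s$ too.

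Thus Proposition~\ref{prop:count} applies uniformly to $s\in S(r)$. Subtracting \eqref{eq:star} and using $as+b/s-2\sqrt{ab}=a(s-s^*)^2/s$, we obtain
\[
\big(N(r,s)-N(r,s^*)\big)+\frac{rLa}{s}(s-s^*)^2=O(r^{1-2\se}).
\]
Both terms on the left are nonnegative, and so each is $O(r^{1-2\se})$. The bound on the second term says $s=s^*+O(r^{-\se})$. The bound on the first, together with \eqref{eq:star}, gives the formula for the maximal count. \qed

\end{document}
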